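\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm, cite}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}

\newcounter{parag}
\newcommand{\sect}[1]
{\refstepcounter{parag}
\begin{center} { \bf\theparag. #1} \end{center}}

\newtheorem{lemma}{Lemma}[parag]
\newtheorem{prop}[lemma]{Proposition}

\DeclareMathOperator{\cdim}{cdim}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Frat}{Frat}

\begin{document}
UDC 512.542

\begin{center}
\textbf{Coprime sections of locally finite groups of finite $c$-dimension}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}\textbf{Abstract}
\end{center}

{\small We give a short proof of Buturlakin's structure theorem for a locally finite group $G$ of $c$-dimension $k$, and of his bound for the $c$-dimension of $G$ modulo its locally soluble radical. All the bounds come from one elementary fact: in any section of $G$, a chain of fixed-point subgroups of a coprime action on a finite nilpotent group has length at most~$k$.}

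\begin{center}\textbf{Introduction}
\end{center}

Let $G$ be a group. Its $c$-dimension $\cdim(G)$, in the terminology of \cite{MS}, is the supremum of the numbers of strict inclusions in chains of centralizers of subsets of $G$. The same supremum over chains of arbitrary subgroups is denoted by $l(G)$. Passing to a subgroup does not increase the $c$-dimension, but passing to a quotient can make it infinite. This is the main obstacle in describing locally finite groups of finite $c$-dimension.

Bryant and Hartley \cite{BH} showed that a periodic locally soluble group with the minimal condition on centralizers is soluble, and Khukhro \cite{Khukhro} bounded the derived length in terms of the $c$-dimension when the latter is finite. The Borovik--Khukhro conjecture, stated in \cite{Khukhro}, proposed a description of all locally finite groups of finite $c$-dimension. Its first half, on the number of nonabelian composition factors, was proved in \cite{BV}. Its second half was refuted in \cite{BRV}, where a weaker statement was proved for finite groups and posed as a question for locally finite ones. Buturlakin \cite{But} answered the question with the following theorem, to which we have added explicit constants. As usual, \emph{$k$-bounded} means bounded above by a function of $k$ alone.

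\begin{theorem}\label{t:Structure} Suppose that $G$ is locally finite and $\cdim(G)=k<\infty$. Let $R$ be the locally soluble radical of $G$, and let $H$ be the socle of $\overline G=G/R$. Then

$(1)$ $R$ is soluble of $k$-bounded derived length;

$(2)$ $C_{\overline G}(H)=1$, the group $H$ is a direct product of at most $k$ nonabelian linear simple groups, and $\lambda(H)\leqslant 7k$;

$(3)$ $\overline G/H$ has a finite abelian subgroup $A$ of $k$-bounded index such that $l(A)\leqslant k(2k+1)$.
\end{theorem}

Here $\lambda(H)$ is essentially the sum of the Lie ranks of the simple factors of $H$; see Section~1. We also reprove the second main result of \cite{But}.

\begin{theorem}\label{t:Quotient} Under the same hypotheses, $\cdim(\overline G)$ is $k$-bounded.
\end{theorem}

In \cite{But}, Theorem~\ref{t:Quotient} is a step towards Theorem~\ref{t:Structure}. It is first proved for finite groups, with separate cases for the ways in which a simple factor can act on the radical. The socle is obtained from Sylow theory for locally finite groups, through theorems of Bryant and Kegel. The bound for $\lambda$ is imported from \cite{BRV}, whose proof uses Schur multipliers, Zsigmondy primes, $p$-ranks of simple groups and minimal permutation degrees. Borovik and Karhum\"aki \cite{BK} independently proved a version of Theorem~\ref{t:Structure} in which $\overline G/H$ is shown to be finite, without bounds for it or for $\lambda(H)$. They too analyse the action on the radical and use Schur multipliers and infinite Sylow theory.

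The proof below needs none of these tools, and never considers how a simple factor acts on the radical. Instead of lifting a simple group from $\overline G$ to $G$, we lift only a nilpotent group together with a group of coprime order acting on it (Proposition~\ref{p:Lift}). Applied to chief factors, this gives (1). Applied to $2$-groups, it gives (2). Applied to the additive and multiplicative groups of a field, it gives (3). Theorem~\ref{t:Quotient} is then a corollary of Theorem~\ref{t:Structure}.

Several ingredients have been used before. Frattini arguments appear in \cite{BV,BRV,But,BK}, and coprime lifting of centralizers is applied to field automorphisms in \cite{But,BK}. The idea of working with a property inherited by sections, and the use of Lemma~\ref{l:Hartley}, are taken from \cite{BK}, where the property is bounded derived length of soluble subgroups. Statement (1) is Khukhro's theorem, and we include a proof along his lines. Thus no earlier result on $c$-dimension is assumed. Like the previous proofs, ours depends on the classification of finite simple groups.

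\sect{Preliminary results}

Throughout, $G$ is a locally finite group of finite $c$-dimension $k$. A section of a group is a quotient of a subgroup, and a group \emph{involves} the groups isomorphic to its sections. By local finiteness, every finite section of $G$ is a homomorphic image of a finite subgroup of $G$. We write $F(X)$ and $\Frat(X)$ for the Fitting and Frattini subgroups of a finite group $X$.

We begin with the standard facts that will be used; see \cite[Chapters I, III, IV]{Huppert} for (a)--(d) and \cite[\S 15.1]{Robinson} for (e). Statement (f) follows by applying \cite[Lemma 7.44]{RobinsonFC} to a maximal abelian normal subgroup, which is self-centralizing.

\begin{lemma}\label{l:Standard} Let $X$ be a finite group.

{\rm(a)} A normal subgroup of $X$ which is nilpotent modulo $\Frat(X)$ is nilpotent.

{\rm(b)} If $X$ is soluble, then $F(X)/\Frat(X)$ has elementary abelian Sylow subgroups, and its centralizer in $X$ is $F(X)$.

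{\rm(c)} If $X$ is soluble, a group $B$ of order coprime to $|X|$ acts on $X$, and $N$ is a $B$-invariant normal subgroup, then $C_{X/N}(B)=C_X(B)N/N$.

{\rm(d) (Frobenius)} If $X$ has no normal $2$-complement, then some subgroup of odd order normalizes but does not centralize some $2$-subgroup of $X$.

{\rm(e) (Zassenhaus)} If $X$ is a soluble linear group of degree $n$ over any field, then its derived length is $n$-bounded.

{\rm(f)} If $X$ is a $q$-group with no elementary abelian subgroup of order $q^{n+1}$, then $X$ is generated by an $n$-bounded number of elements.
\end{lemma}

For a finite group $A$ acting on a finite group $Q$, let $c(A,Q)$ be the greatest length of a chain of subgroups of the form $C_Q(B)$ with $B\leqslant A$. Taking centralizers gives an inclusion-reversing bijection between these subgroups and the subgroups $C_A(W)$ with $W\leqslant Q$. So $c(A,Q)$ can be computed from either family.

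\begin{prop}\label{p:Lift} Let $X$ be a section of $G$, and let $Q=U/V$ be a finite nilpotent section of $X$. If a finite subgroup $A$ of $X$ normalizes $U$ and $V$ and has order coprime to $|Q|$, then $c(A,Q)\leqslant k$.
\end{prop}

\begin{proof} Replacing $X$ by $UA/V$ and $A$ by its image, we may assume that $X=Q\rtimes A$. Choose a finite subgroup $Y$ of $G$ of least order admitting an epimorphism $\theta\colon Y\to X$. No maximal subgroup of $Y$ maps onto $X$, so $N=\ker\theta$ lies in $\Frat(Y)$. By Lemma~\ref{l:Standard}(a), the group $\theta^{-1}(Q)$ is nilpotent. Let $P$ be its Hall $\pi$-subgroup, where $\pi$ is the set of prime divisors of $|Q|$. Then $P$ is normal in $Y$ and $\theta(P)=Q$. Moreover, $P\cap N$ is a normal Hall $\pi$-subgroup of $\theta^{-1}(A)$. By the Schur--Zassenhaus theorem it has a complement $B$, which is a $\pi'$-group with $\theta(B)=A$.

Let $Q_0>\dots>Q_n$ be a chain of fixed-point subgroups of subgroups of $A$. Put $B_i=B\cap\theta^{-1}(C_A(Q_i))$. Then $B_0\leqslant\dots\leqslant B_n$, and Lemma~\ref{l:Standard}(c) gives
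$$\theta(C_P(B_i))=C_Q(C_A(Q_i))=Q_i.$$
Hence the chain $C_G(B_0)\geqslant\dots\geqslant C_G(B_n)$ is strict, and $n\leqslant k$.
\end{proof}

\begin{lemma}\label{l:Product} Suppose that $G$ involves $X_1\times\dots\times X_n$, where each $X_i$ is either $\Alt_4$ or a finite insoluble group. Then $n\leqslant k$.
\end{lemma}

\begin{proof} No $X_i$ has a normal $2$-complement; for insoluble $X_i$ this follows from the odd order theorem. By Lemma~\ref{l:Standard}(d), the group $X_i$ contains a $2$-subgroup $Q_i$ and a subgroup $A_i$ of odd order acting nontrivially on it. Put $Q=Q_1\times\dots\times Q_n$. The subgroups $C_Q(A_1\cdots A_i)$, $0\leqslant i\leqslant n$, strictly decrease, so Proposition~\ref{p:Lift} gives $n\leqslant k$.
\end{proof}

The rest of this section recalls known facts about simple groups. The first is a consequence of the classification of finite simple groups and of the description of simple periodic linear groups by Belyaev, Borovik, Hartley--Shute and Thomas.

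\begin{lemma}\label{l:Hartley}{\rm (\cite{Hartley}; see also \cite[Fact 2]{BK})} An infinite simple locally finite group either involves every finite group or is a group of Lie type over a locally finite field.
\end{lemma}

Let $S$ be a nonabelian simple group which is finite or of Lie type over a locally finite field. We define $\lambda(S)$ as in \cite{BRV,But}. If $S$ is of Lie type, we fix a realization of $S$ of least $(B,N)$-rank and let $\lambda(S)$ be this rank. For the remaining alternating groups $\lambda(S)$ is the degree, and $\lambda(S)=1$ for the sporadic groups, among which we count the Tits group. On direct products, $\lambda$ is extended additively.

If $S$ is of Lie type over $K$, we identify its group $\Phi_S$ of field automorphisms with $\Aut(K)$. For a twisted group, $K$ means the field of the ambient Chevalley group; for example, $|K|=q^2$ for $PSU_n(q)$. The group $\Aut(K)$ is abelian and preserves every finite subfield. If $S$ is not of Lie type, put $\Phi_S=1$.

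\begin{lemma}\label{l:Simple} Let $S$ be as above.

{\rm(a)} $S$ is linear of $\lambda(S)$-bounded degree and involves the direct power $(\Alt_4)^{\lfloor\lambda(S)/4\rfloor}$.

{\rm(b)} The index $|\Aut(S):S\Phi_S|$ is $\lambda(S)$-bounded.

{\rm(c)} If $S$ is of Lie type over $K$, then it has $\Phi_S$-invariant sections which are $\Phi_S$-isomorphic to the additive group $K^+$ and to $K^\times/Z$, where $|Z|\leqslant3$.
\end{lemma}

\begin{proof} For alternating and sporadic groups the lemma is clear, so let $S$ be of Lie type and rank $r=\lambda(S)$.

(a) Linearity comes from the adjoint representation. The Weyl group is a section of $S$, and an irreducible Weyl group of rank $r\geqslant4$ contains $\Sym_r$.

(b) Every automorphism of $S$ is a product of inner, diagonal, graph and field automorphisms \cite[Theorems 30 and 36]{Steinberg}. At most six graph automorphisms are needed. The number of diagonal automorphisms modulo inner ones is $r$-bounded over finite fields \cite[Theorem 2.5.12]{GLS}. The same bound holds over $K$, since any finitely many of them are defined over a finite subfield.

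(c) We use the standard description of $S$ in \cite[Chapter 13]{Carter} and \cite[Chapter 2]{GLS}, which passes from finite fields to $K$ by taking unions. Thus $S=L_\sigma/(L_\sigma\cap Z(L))$, where $L$ is a universal Chevalley group over $K$, and the subscript denotes the fixed points of the twisting automorphism $\sigma$. This automorphism has order $e\leqslant3$, with $e=1$ for untwisted $S$, and commutes with $\Aut(K)$.

Choose a simple root $a$ whose orbit under the corresponding diagram symmetry has length $e$, and let $U$ be generated by the positive root subgroups of $L$. The group $U_\sigma$ embeds in $S$, and taking the $x_a$-coordinate maps it homomorphically onto $K^+$ \cite[Proposition 13.6.3]{Carter}. Since $L$ is universal,
$$h(t)=h_a(t)\,h_a(t)^\sigma\cdots h_a(t)^{\sigma^{e-1}}$$
defines an embedding of $K^\times$ in $L_\sigma$. Both maps commute with $\Aut(K)$. Put $Z=h^{-1}(Z(L))$. For Suzuki and Ree groups, $Z(L)=1$. In the other cases $h(t)$ multiplies the parameter of $x_a$ by $t^2$, unless $a$ is adjacent to its image. Then the factor is $t^2/\bar t$, where the bar is a field automorphism of order $2$. So either $t^2=1$ on $Z$, or $\bar t=t^2$ and hence $t^3=1$ on $Z$.
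\end{proof}

\sect{Proof of Theorem \ref{t:Structure}}

Statement (1) is contained in the following form of Khukhro's theorem.

\begin{prop}\label{p:Soluble} There is a $k$-bounded number $d$ such that every locally soluble section of $G$ is soluble of derived length at most $d$.
\end{prop}

\begin{proof} Let $P$ be a finite nonabelian $p$-group, and take $x\in Z_2(P)\setminus Z(P)$. Then $P'\leqslant C_P(x)<P$. Centralizers in $C_P(x)$ are also centralizers in $P$, so $\cdim(C_P(x))<\cdim(P)$. By induction, $P$ has derived length at most $\cdim(P)+1$. Every finite $p$-section of $G$ is an image of a finite $p$-subgroup. Therefore finite nilpotent sections of $G$ have derived length at most $k+1$.

It suffices to bound the derived length of a finite soluble section $X$. Let $V$ be a chief factor of $X$, of exponent $p$, and put $Y=X/C_X(V)$. Since $Y$ is faithful and irreducible on $V$, we have $O_p(Y)=1$. Let $E$ be an elementary abelian $q$-subgroup of $Y$ with $q\neq p$. It is the image of a $q$-subgroup of $X$, so $c(E,V)\leqslant k$ by Proposition~\ref{p:Lift}. Write $V=V_1\oplus\dots\oplus V_m$ with each $V_i$ irreducible under $E$. Each $E/C_E(V_i)$ is cyclic, so the subgroups $C_E(V_1\oplus\dots\oplus V_i)$ descend from $E$ to $1$ with indices at most $q$. Hence $|E|\leqslant q^k$.

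By Lemma~\ref{l:Standard}(b,f), the Sylow subgroups of $F(Y)/\Frat(Y)$ are vector spaces of $k$-bounded dimension. By Lemma~\ref{l:Standard}(b,e), there is a number $z$ depending only on $k$ such that $Y^{(z)}\leqslant F(Y)$, and then $Y^{(z+k+1)}=1$. Thus $X^{(z+k+1)}$ centralizes every chief factor of $X$ and so is nilpotent. We may take $d=z+2k+2$.
\end{proof}

Next we prove statement (2). The counting in the first paragraph follows~\cite{BV}.

\begin{prop}\label{p:Socle} We have $H=S_1\times\dots\times S_n$, where $n\leqslant k$ and each $S_i$ is a nonabelian simple group, finite or of Lie type over a locally finite field. Moreover, $C_{\overline G}(H)=1$ and $\lambda(H)\leqslant7k$.
\end{prop}

\begin{proof} A finite section $X$ of $G$ has at most $k+k!$ nonabelian composition factors. To see this, we may assume that its soluble radical is trivial. Its socle then has trivial centralizer and, by Lemma~\ref{l:Product}, at most $k$ simple factors. The subgroup normalizing all these factors has index at most $k!$, and it is soluble modulo the socle because outer automorphism groups of finite simple groups are soluble. This proves the bound. It follows that a finite subnormal series of $\overline G$ has at most $k+k!$ insoluble factors. Indeed, each such factor contains a finite insoluble subgroup by Proposition~\ref{p:Soluble}. We choose preimages of the elements of these subgroups and intersect the series with the finite group that they generate.

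By Proposition~\ref{p:Soluble}, every section of $G$ has a largest soluble normal subgroup. This characteristic subgroup is trivial in $\overline G$, and hence in every subnormal subgroup of $\overline G$. So if $N\neq1$ is subnormal in $\overline G$, then $N^{(d)}\neq1$. Also $N^{(d)}$ is perfect, because $N/N^{(d+1)}$ has derived length at most $d$. Any strictly descending chain of perfect subnormal subgroups is finite: when it is refined to a subnormal series, each step contributes an insoluble factor. Therefore $N$ contains a minimal nontrivial perfect subnormal subgroup $S$. If $1\neq M\trianglelefteq S$, then $M^{(d)}=S$ by minimality. Thus $S$ is simple.

Distinct nonabelian simple subnormal subgroups of any group commute (Wielandt; see \cite[\S 13.3]{Robinson}), so those of $\overline G$ generate their direct product. Each of them contains a finite insoluble subgroup. By Lemma~\ref{l:Product} we may therefore list them as $S_1,\dots,S_n$ with $n\leqslant k$. We have shown that every nontrivial normal subgroup of $\overline G$ contains some $S_i$. Hence the minimal normal subgroups are exactly the products over the conjugacy classes of the $S_i$, and $H=S_1\times\dots\times S_n$. The normal subgroup $C_{\overline G}(H)$ contains no $S_i$, so it is trivial.

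By Lemma~\ref{l:Product}, no $S_i$ involves $(\Alt_4)^{k+1}$. By Lemma~\ref{l:Hartley}, each $S_i$ is finite or of Lie type over a locally finite field; in particular, it is linear. Finally, $H$ involves $(\Alt_4)^m$ with $m=\sum_i\lfloor\lambda(S_i)/4\rfloor$, by Lemma~\ref{l:Simple}(a). So $m\leqslant k$ and $\lambda(H)\leqslant4m+3n\leqslant7k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Structure}] Only (3) remains. Since $C_{\overline G}(H)=1$, we have $H\leqslant\overline G\leqslant\Aut(H)$. Put
$$\Phi=\Phi_{S_1}\times\dots\times\Phi_{S_n},\qquad D=\overline G\cap\Phi,\qquad A=HD/H.$$
The groups $D$ and $A$ are abelian, and $HD=\overline G\cap H\Phi$. Hence
$$|\overline G/H:A|\leqslant|\Aut(H):H\Phi|\leqslant n!\prod_{i=1}^n|\Aut(S_i):S_i\Phi_{S_i}|,$$
which is $k$-bounded by Proposition~\ref{p:Socle} and Lemma~\ref{l:Simple}(b).

Let $B$ be a finite subgroup of $D$. Take a factor $S_i$ of Lie type over a field $K$ of characteristic $p$, and let $\Gamma$ be the image of $B$ in $\Phi_{S_i}=\Aut(K)$. We claim that $l(\Gamma)\leqslant2k+1$. Write $B=B_p\times B_{p'}$ and $\Gamma=\Gamma_p\times\Gamma_{p'}$. Choose a finite subfield $E$ of $K$ on which $\Gamma$ acts faithfully and which contains the group $Z$ from Lemma~\ref{l:Simple}(c). Then the $p$-group $E^+$ and the $p'$-group $E^\times/Z$ are $B$-invariant abelian sections of $S_i$. By Galois theory, distinct subgroups of $\Gamma$ have distinct fixed fields in $E$. Proposition~\ref{p:Lift} therefore gives
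$$l(\Gamma_{p'})=c(B_{p'},E^+)\leqslant k.$$

Now let $E_0<\dots<E_m$ be the fixed fields of a longest chain of subgroups of $\Gamma_p$. By Lemma~\ref{l:Standard}(c), the corresponding fixed-point subgroups of $E^\times/Z$ are $E_j^\times Z/Z$. These are distinct for $j\geqslant1$, because $|E_{j+1}^\times:E_j^\times|>|E_j|>3\geqslant|Z|$ when $1\leqslant j<m$. By Proposition~\ref{p:Lift} again,
$$l(\Gamma_p)=m\leqslant c(B_p,E^\times/Z)+1\leqslant k+1.$$
This proves the claim.

The group $B$ embeds in the direct product of at most $k$ such groups $\Gamma$, so $l(B)\leqslant k(2k+1)$. An infinite locally finite group has arbitrarily long chains of finite subgroups. Hence $D$ is finite, and $l(A)\leqslant l(D)\leqslant k(2k+1)$.
\end{proof}

\sect{Proof of Theorem \ref{t:Quotient}}

The next lemma uses the argument of \cite[Proposition 1.1]{But}, attributed there to Kegel and Wehrfritz, with a sharper count. For abelian $N$ the inequality is in \cite[Lemma 1.2]{BRV}.

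\begin{lemma}\label{l:Extension} If $N$ is a normal subgroup of a group $X$, then
$$\cdim(X)\leqslant\cdim(N)+2\,l(X/N).$$
\end{lemma}

\begin{proof} Let $C_0<\dots<C_m$ be centralizers in $X$, and put $D_i=C_X(C_i\cap N)$. The three sequences
$$C_iN/N,\qquad D_iN/N,\qquad D_i\cap N=C_N(C_i\cap N)$$
are monotone, so it suffices to show that at least one of them changes at each step. Suppose that none changes from $i$ to $i+1$. Then $C_{i+1}=C_i(C_{i+1}\cap N)$ and $D_{i+1}=D_i$, whence
$$C_X(C_{i+1})=C_X(C_i)\cap D_{i+1}=C_X(C_i)\cap D_i=C_X(C_i).$$
Taking centralizers once more gives $C_{i+1}=C_i$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Quotient}] A linear group of degree $m$ has $c$-dimension at most $m^2$, because the centralizer of a set of matrices depends only on its linear span. Centralizers in a direct product are products of centralizers in the factors. So $\cdim(H)\leqslant\sum_i\cdim(S_i)$ is $k$-bounded by Proposition~\ref{p:Socle} and Lemma~\ref{l:Simple}(a). By Theorem~\ref{t:Structure}(3), the normal core $A_0$ of $A$ in $\overline G/H$ has $k$-bounded index. Hence $l(\overline G/H)\leqslant l(A)+|\overline G/H:A_0|$ is $k$-bounded too. Now apply Lemma~\ref{l:Extension} to $\overline G$ and $H$.
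\end{proof}

\end{document}
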